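\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{algorithm,algorithmic}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{Bin Packing and Covering: Short Proofs for Maximin Share Fairness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Sun, Wang and Zhou showed that agents with bin covering valuations can
always be given a $\frac23$-cardinal approximation of their maximin shares
(MMS). We prove this in about a page. Each round of our algorithm lines up the
remaining items and hands out the shortest prefix that some agent accepts. The
proof needs no matching theorem and no case analysis, and the algorithm can be
run in polynomial time without oracles. We also give short proofs of their two
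ordinal guarantees, with the same additive constants, both by round-robin.
\end{abstract}

\section{Introduction}

The maximin share (MMS) of \citet{budish2011} is a standard benchmark for
dividing indivisible items. It is what an agent can secure by splitting the
items into one bundle per agent and taking the worst bundle. In many
applications a bundle has to be split again, among containers, machines or the
members of a group. \citet{lwz2023} accordingly studied chores whose cost is the
number of bins needed to pack them, and \citet{lswz2025} added goods whose value
is the number of bins they can cover.

Exact MMS fairness can fail in both models. A \emph{cardinal} approximation
keeps the number of bins and relaxes their capacity, while an \emph{ordinal}
approximation keeps the capacity and relaxes the number. \citet{lswz2025}
established three such guarantees. The central one, with the longest proof, is
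the $\frac23$-cardinal approximation for bin covering. In this paper we give
simpler proofs of all three. We are not aware of any proofs of them besides the
original ones.

\subsection{Main Contribution}

Table~\ref{tab:results} lists the guarantees, where $\kappa_i$ is the MMS of
agent $a_i$. Our proofs do not invoke any outside result.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|ll}
Setting & Guarantee for $a_i$ & Algorithm here\\ \hline
Covering, cardinal (Theorem~\ref{thm:cardinal}) &
$\kappa_i$ bins filled to $\frac23$ & shortest accepted prefix\\
Covering, ordinal (Theorem~\ref{thm:cover}) &
at least $\frac34\kappa_i-\frac74$ bins & round-robin\\
Packing, ordinal (Theorem~\ref{thm:pack}) &
at most $\frac43\kappa_i+\frac43$ bins & round-robin
\end{tabular}
\caption{The three theorems of \citet{lswz2025} that we reprove.}
\label{tab:results}
\end{table}

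\paragraph{Bin Covering Model}
The original proof of the cardinal guarantee arranges the items in $n$ columns
in snake order. It shows that the items above $\frac13$ in each column fit into
$\kappa_i$ bins, by modifying an MMS partition and treating four cases with
three subcases each. It then runs a lone divider procedure, which needs the
envy-free matching theorem of \citet{as2022}, a rule for choosing the divider,
and restrictions on how she divides.

We keep the columns and the idea of topping up bins with small items, and
replace the rest by two observations. First, every column is symmetric under
the reflection $r\mapsto 2n\kappa_i+1-r$ of the indices, whatever $\kappa_i$ is.
This removes all twelve subcases. Second, if we list one column from its
largest item down and then the other items from the smallest up, every agent
sees the heavy items of that column followed by all her small items. This holds
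although agents disagree about which items are small, so one queue serves
everybody and no divider or matching is needed. The earlier algorithm takes the
MMS values and partitions as given, and ours can do without both
(Proposition~\ref{prop:poly}).

For the ordinal guarantee we follow \citet{lswz2025} in using round-robin and in
gluing medium items into pairs. We replace their case analysis by one greedy
covering and a weight function.

\paragraph{Bin Packing Model}
The original proof designs a two-phase bag-filling algorithm. We show that
round-robin already gives the same bound. The final step, which overfills bins
and repacks the excess items in threes, is taken from their proof.

\subsection{Other Related Work}

Theorem~\ref{thm:cardinal} contains the $\frac23$-MMS theorem for additive
valuations \citep{kpw2018}, which \citet{gmt2019} proved by bag filling. Bags
that start from the $r$-th and $(2n+1-r)$-th items were used by \citet{gt2021}.
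Lemma~\ref{lem:pair} below is a known inequality about such pairs; see
\citet{agst2023} and Observation~1 of \citet{lswz2025}. Starting a bin with
large items and finishing it with the smallest ones is an idea of
\citet{cflz1999}, which \citet{hss2022} brought to fair division as
bidirectional bag filling. Our queue is a variant of it in which the large end
is restricted to one column.

For bin covering with a single agent, the asymptotic ratio $\frac34$ is due to
\citet{ajkl1984}. The greedy covering of Section~\ref{sec:cover} is close to the
$\frac34$-algorithm of \citet{cflz1999}, and weight functions are a classical
tool in this area. For bin packing, \citet{lwz2023} used round-robin to get
ratio $2$, and the $\frac43$-cardinal guarantee comes from \citet{lwx2025}.
For additive valuations the best MMS ratio is now known to tend to $1$ as $n$
grows \citep{lin2026}. That result bounds the total value of a bundle and does
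not ask that it split into $\kappa_i$ good parts.

\section{Preliminaries}

Write $[k]=\{1,\ldots,k\}$. There are agents $N=\{a_1,\ldots,a_n\}$ and items
$M=\{e_1,\ldots,e_m\}$. Agent $a_i$ gives item $e$ a size $s_i(e)\in(0,1]$, and
sizes add up over sets. An allocation $(A_1,\ldots,A_n)$ is a partition of $M$.

In the \emph{bin covering} model, $v_i(S)$ is the largest number of disjoint
subsets of $S$ of size at least $1$. The MMS $\kappa_i$ is the maximum of
$\min_j v_i(X_j)$ over partitions $(X_1,\ldots,X_n)$ of $M$. Thus, if
$\kappa_i\ge1$, then $M$ splits into $n\kappa_i$ sets of size at least $1$.

In the \emph{bin packing} model, $c_i(S)$ is the least number of sets of size at
most $1$ into which $S$ splits, and $\kappa_i$ is the minimum of
$\max_j c_i(X_j)$. Thus $M$ fits into $n\kappa_i$ unit bins.

\begin{definition}
In the covering model, an allocation is $\alpha$-CMMS (cardinal) if each $A_i$
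splits into $\kappa_i$ bundles of $s_i$-size at least $\alpha$. Nothing is
required when $\kappa_i=0$.
\end{definition}

\begin{definition}
An allocation is $\alpha$-OMMS (ordinal) if, for an absolute constant $c$, every
agent has $v_i(A_i)\ge\alpha\kappa_i-c$ in the covering model, or
$c_i(A_i)\le\alpha\kappa_i+c$ in the packing model.
\end{definition}

An instance has \emph{identical ordering} (IDO) if
$s_i(e_1)\ge\cdots\ge s_i(e_m)$ for all $i$. The next reduction is standard
\citep{bl2016,bk2020,hl2021}.

\begin{lemma}\label{lem:ido}
It suffices to prove the guarantees in Table~\ref{tab:results} for IDO
instances. The reduction takes polynomial time.
\end{lemma}
\begin{proof}
Sort each agent's sizes separately, which leaves $\kappa_i$ unchanged, and
allocate the sorted instance. For covering, let the owners of $e_1,\ldots,e_m$
in turn take their largest remaining original item. The owner of $e_r$ chooses
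after $r-1$ items are gone, so she gets at least her $r$-th largest size. For
packing, let the owners of $e_m,\ldots,e_1$ take their smallest remaining item,
so that the owner of $e_r$ gets at most her $r$-th largest size. These
one-for-one replacements preserve the guarantees.
\end{proof}

From now on every instance is IDO.

\section{Cardinal Approximation for the Bin Covering Model}
\label{sec:cardinal}

\begin{theorem}\label{thm:cardinal}
Every bin covering instance admits a $\frac23$-CMMS allocation.
\end{theorem}

\subsection{The Algorithm}

Agent $a_i$ \emph{accepts} a set if it contains $\kappa_i$ disjoint bundles of
$s_i$-size at least $\frac23$. She is \emph{waiting} until she is given a set.
For $j\in[n]$, the $j$-th \emph{column} is
\[
C_j=\{e_r\in M : r\equiv j \text{ or } r\equiv 1-j \pmod{2n}\}.
\]
The columns partition $M$. For $n=3$, their indices are $1,6,7,12,\ldots$ and
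$2,5,8,11,\ldots$ and $3,4,9,10,\ldots$

\begin{algorithm}[ht]
\caption{Shortest accepted prefix}
\label{alg:prefix}
\begin{algorithmic}[1]
\FOR{$j=1,\ldots,n$}
\STATE Form a queue: first the remaining items of $C_j$ by increasing index,
then all other remaining items by decreasing index.
\STATE Find the shortest prefix, possibly empty, that some waiting agent
accepts. Give it to one such agent.
\ENDFOR
\STATE Distribute any leftover items arbitrarily.
\end{algorithmic}
\end{algorithm}

\subsection{The Proof of Theorem \ref{thm:cardinal}}

We need to show that an accepted prefix exists in every round. Given a size
function, call an item \emph{heavy} if its size exceeds $\frac13$, and
\emph{small} otherwise.

\begin{lemma}\label{lem:pair}
Suppose that $\sigma(e_1)\ge\cdots\ge\sigma(e_m)$ and that $M$ fits into $K$
unit bins under $\sigma$. Then at most $2K$ items are heavy, and two distinct
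heavy items $e_r,e_{r'}$ with $r+r'>2K$ fit together in a bin.
\end{lemma}
\begin{proof}
A bin holds at most two heavy items, which gives the first claim. Let $r<r'$
and suppose $\sigma(e_r)+\sigma(e_{r'})>1$. Then none of $e_1,\ldots,e_r$ can
share a bin with another of the heavy items $e_1,\ldots,e_{r'}$. So these items
need at least $r+\frac{r'-r}{2}>K$ bins, a contradiction.
\end{proof}

Fix an agent $a_i$ with $\kappa=\kappa_i\ge1$, and let $K=n\kappa$. Split $M$
into $K$ sets of $s_i$-size at least $1$, and scale the sizes in each set down
to a total of exactly $1$. Let $\sigma(e_r)$ be the $r$-th largest of the
resulting $m$ numbers. Then $\sigma(e_r)\le s_i(e_r)$, since lowering numbers
cannot raise the $r$-th largest. After relabelling the items in our partition,
$M$ splits into $K$ sets of $\sigma$-size exactly $1$. In the next two proofs
all sizes are measured by $\sigma$. Let $H_j$ be the set of heavy items in
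$C_j$.

\begin{lemma}\label{lem:column}
Each $H_j$ fits into $\kappa$ unit bins, with its $t$-th item in bin
$\min\{t,\,2\kappa+1-t\}$.
\end{lemma}
\begin{proof}
Exactly $2\kappa$ numbers in $[2K]$ are congruent to $j$ or $1-j$ modulo $2n$.
As $2n$ divides $2K$, the reflection $r\mapsto2K+1-r$ permutes these numbers,
exchanging the $t$-th with the $(2\kappa+1-t)$-th. By Lemma~\ref{lem:pair},
every heavy item has its index in $[2K]$, and two heavy items exchanged by the
reflection fit together.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cardinal}]
Let $d_j=\kappa-\sigma(H_j)$. By Lemma~\ref{lem:column} we have $d_j\ge0$. Since
$\sigma(M)=n\kappa$, the small items have total size $d_1+\cdots+d_n$. We prove
the following by induction on $j$.
\begin{quote}
$(*)$ If $a_i$ is waiting in round $j$, she accepts a prefix $P_j$ of the queue
that consists of $H_j$ and small items of total size at most $d_j$.
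\end{quote}
The set handed out in an earlier round $h$ was the shortest accepted prefix, so
it lay inside $P_h$. Hence all of $H_j$ remains, together with small items of
total size at least $d_j$. Heavy items have lower indices than small ones, so
the queue starts with $H_j$ and continues with all the remaining small items.

Pack $H_j$ into $\kappa$ bins by Lemma~\ref{lem:column}. Go through the bins in
order, and add the next small items of the queue to each bin as long as its size
is below $\frac23$. No bin ever exceeds $1$. If the small items ran out with a
bin still below $\frac23$, the bins would hold less than
$\kappa=\sigma(H_j)+d_j$ in total, although they contain $H_j$ and all remaining
small items. So every bin reaches $\frac23$. The items used form a prefix $P_j$,
which $a_i$ accepts because $s_i\ge\sigma$. Its small items have total size at
most $\kappa-\sigma(H_j)=d_j$. This proves $(*)$.

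An agent with $\kappa_i=0$ accepts the empty prefix. Thus every round serves an
agent, and after $n$ rounds everyone holds a set that she accepts.
\end{proof}

This completes the existence proof. To compute the allocation, we use the
familiar device of estimating the shares from above and lowering an estimate
after a failure (see, e.g., \citealp{gt2021}).

\begin{proposition}\label{prop:poly}
Given only the rational item sizes, a $\frac23$-CMMS allocation can be found in
polynomial time.
\end{proposition}
\begin{proof}
Give each agent a target $k_i$, initially $\lfloor m/n\rfloor\ge\kappa_i$.
Replace acceptance of a prefix $P$ by the following test. For each
$p\in\{0,\ldots,\min\{2k_i,|P|\}\}$, put the $t$-th item of $P$ into bin
$\min\{t,2k_i+1-t\}$ for all $t\le p$. Then top up bins $1,\ldots,k_i$ in order
to $s_i$-size at least $\frac23$, using the subsequent items of $P$. The test
passes if this succeeds for some $p$. It always passes if $k_i=0$.

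If $1\le k_i\le\kappa_i$, the proof of $(*)$ applies with $\kappa=k_i$,
regardless of the other agents' targets. Indeed, $P_j$ passes the test with
$p=|H_j|$: since $s_i\ge\sigma$, induction over the bins shows that each is
finished no later in the queue under $s_i$ than under $\sigma$.

So if no prefix passes in some round, every waiting agent has $k_i>\kappa_i$.
Lower one such target by $1$ and restart. This keeps $k_i\ge\kappa_i$ and
happens at most $m$ times. The last run gives each agent $k_i\ge\kappa_i$
bundles of size at least $\frac23$.
\end{proof}

\section{Ordinal Approximation for the Bin Covering Model}
\label{sec:cover}

\begin{theorem}\label{thm:cover}
Every bin covering instance admits a $\frac34$-OMMS allocation, computable in
polynomial time, with $v_i(A_i)\ge\frac34\kappa_i-\frac74$ for all $i$.
\end{theorem}

\subsection{The Algorithm}

We use round-robin, that is, $A_i=\{e_i,e_{i+n},e_{i+2n},\ldots\}$. Fix $a_i$
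and identify items with their sizes under $s_i$. An item is \emph{large} if it
exceeds $\frac12$, \emph{medium} if it lies in $(\frac13,\frac12]$, and
\emph{small} otherwise. The agent covers bins as follows.

\begin{enumerate}
\item Let $x_1\ge x_2\ge\cdots$ be the medium items of $A_i$. Glue each pair
$x_{2p-1},x_{2p}$ into one large item, with its size rounded down to $2x_{2p}$.
Discard the last medium item if it has no partner. Call the resulting
collection $A'$. It has no medium items.
\item Open a bin, put in the largest unused large item if there is one, and add
small items until the bin is covered. Repeat until some bin $B$, possibly empty,
cannot be covered because no small item is left.
\item Pair up the large items that are not in covered bins. Each pair covers a
bin.
\end{enumerate}

Suppose that Step 2 covers $t$ bins and leaves $g$ large items untouched. If
$g\ge1$, then $B$ also holds a large item, so Step 3 covers
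$\lfloor(g+1)/2\rfloor\ge g/2$ bins. Therefore
\begin{equation}\label{eq:count}
v_i(A_i)\ge t+g/2 .
\end{equation}

\subsection{The Proof of Theorem \ref{thm:cover}}

A \emph{weighting} is a nondecreasing map $w:(0,1]\to[0,1]$ such that every set
of items of total size at least $1$ has total weight at least $1$. The identity
is a weighting. We need one more family.

\begin{lemma}\label{lem:weight}
Let $0<\delta<\frac13$ and $\lambda=\frac1{3\delta}>1$. The following is a
weighting:
\[
w_\delta(x)=
\begin{cases}
\lambda x, & x<\delta,\\
\max\{\frac13,\ \frac12-\lambda(\frac12-x)\}, & \delta\le x\le\frac12,\\
\max\{\frac23,\ 1-\lambda(1-x)\}, & x>\frac12.
\end{cases}
\]
\end{lemma}
\begin{proof}
The three pieces are nondecreasing, with values in $[0,\frac13]$,
$[\frac13,\frac12]$ and $[\frac23,1]$. Let $u(x)=0,1,2$ on the respective
pieces, so that $w_\delta(x)=\max\{\frac u3,\ \frac u2+\lambda(x-\frac u2)\}$
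with $u=u(x)$. Let $U$ be the sum of $u$ over a set of size at least $1$. If
$U\ge3$, the set weighs at least $\frac U3\ge1$. If $U\le2$, it weighs at least
$\frac U2+\lambda(1-\frac U2)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
If $B$ holds an item of size $y>\frac23$, then $y<1$, and we take $w=w_\delta$
with $\delta=1-y$. Otherwise we take $w$ to be the identity. In both cases a
small item weighs at most $\frac13$, and a medium item $x$ satisfies
$2w(x)=w(2x)\le1$. We bound $w(A')$ from both sides.

\smallskip\noindent\textbf{Lower bound.}
Each $e_r\in A_i$ weighs at least as much as each of $e_r,\ldots,e_{r+n-1}$.
These blocks cover $M$ apart from at most $n-1$ items. Since $w(M)\ge
n\kappa_i$, we get $n\,w(A_i)\ge n\kappa_i-(n-1)$, so $w(A_i)>\kappa_i-1$.
Step 1 loses weight $w(x_1)-w(x_2)+w(x_3)-\cdots$, which is at most $\frac12$.
Hence $w(A')>\kappa_i-\frac32$.

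\smallskip\noindent\textbf{Upper bound.}
During Step 2, a bin that is not yet covered weighs less than $1$. This is clear
for the identity. For $w_\delta$, the bin starts with an item $x\ge1-\delta$ of
weight $1-\lambda(1-x)$. Its small items have total size below $1-x$, and each
weighs at most $\lambda$ times its size, so together they weigh less than
$\lambda(1-x)$.

It follows that $w(B)<1$. Each of the $t$ covered bins is either a single item
or is finished by a small item, so it weighs at most $\frac43$. Each of the $g$
untouched items is no larger than the large item in $B$, and so weighs at most
$\frac23$ by the choice of $w$. With \eqref{eq:count}, we obtain
\[
\kappa_i-\tfrac32<w(A')<\tfrac43t+1+\tfrac23g\le\tfrac43v_i(A_i)+1 .
\]
Thus $4v_i(A_i)>3\kappa_i-\frac{15}2$, and integrality gives
$4v_i(A_i)\ge3\kappa_i-7$.
\end{proof}

We remark that Subcase 2-1 of the original proof divides an inequality by a
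quantity, written there as $4z-3k$, that is negative when $k$ is close to
$\kappa_i$. The argument above does not use that step and confirms the stated
bound.

\section{Ordinal Approximation for the Bin Packing Model}

\begin{theorem}\label{thm:pack}
Every bin packing instance admits a $\frac43$-OMMS allocation, computable in
polynomial time, with $c_i(A_i)\le\frac43\kappa_i+\frac43$ for all $i$.
\end{theorem}

\subsection{The Algorithm}

We again use round-robin, so that $A_i=\{e_i,e_{i+n},e_{i+2n},\ldots\}$.

\subsection{The Proof of Theorem \ref{thm:pack}}

\begin{proof}
Fix $a_i$ with $A_i\ne\emptyset$, measure sizes by $s_i$, and write
$\kappa=\kappa_i$. Give $e_i$ a bin of its own. The other items of $A_i$ are
$b_t=e_{i+tn}$ for $t\ge1$. Each $b_t$ is no larger than any of
$e_{(t-1)n+1},\ldots,e_{tn}$, so their total size is at most
$s_i(M)/n\le\kappa$.

Apply Lemma~\ref{lem:pair} with $\sigma=s_i$ and $K=n\kappa$. Every heavy $b_t$
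has $t\le2\kappa$, and the indices of $b_t$ and $b_{2\kappa+1-t}$ in $M$ sum to
more than $2K$. So the heavy $b_t$ fit into $\kappa$ bins.

Add the small $b_t$ one at a time, each to one of these bins whose current size
is below $1$. Because the total size is at most $\kappa$, such a bin always
exists, and at most $\kappa-1$ bins end up above $1$. From each of those, remove
the last item added. The removed items are small, so they can be packed three to
a bin. Hence
\[
c_i(A_i)\le1+\kappa+\Big\lceil\frac{\kappa-1}3\Big\rceil
\le\frac43\kappa+\frac43 . \qedhere
\]
\end{proof}

\section{Conclusion}

We have reproved the three guarantees of \citet{lswz2025} with their original
constants, and the cardinal one now has a polynomial-time algorithm that uses no
oracle. Its proof depends on the threshold $\frac13$ in two ways: a bin holds at
most two heavy items, and a small item cannot take a bin from below $\frac23$ to
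above $1$. It would be interesting to know whether another choice of columns can
handle three heavy items per bin and so raise the cardinal ratio to $\frac34$.

\end{document}
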